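\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\R}{\mathbf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Tn}{\mathbf T^n_<}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\hfill$\diamondsuit$\medskip}

\title{Thermal Reconstruction from\\ Reflection Positivity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\textbf{Abstract:}
Imaginary-time Green functions on a circle are assumed only to be
distributions that are translation invariant, cyclic and reflection
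positive. It is shown that they continue analytically to the {\em full KMS
tube}, where they obey a {\em H\"older inequality} uniformly in the real
times, and that they determine a KMS state on an algebra of real-time
fields. No algebraic structure, norm bound or growth condition is needed.

The regularity of the fields is governed by the $p$-point function at the
vertices of a regular $p$-gon. Its $p$th root is bounded in $p$ exactly when
the field is a bounded operator. Polynomial growth is equivalent to
temperedness with linear growth. Carleman's condition yields a von Neumann
algebra with the expected modular objects. Counterexamples show that the
last two growth conditions cannot be relaxed.}

\section{Introduction and Summary of Results}

This paper concerns the passage from imaginary to real time for quantum
systems at inverse temperature $\beta$. Functional integrals produce
{\em temperature-ordered Green functions} (TOGF's), whose time arguments lie
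on a circle of circumference $\beta$. The question is when these are analytic
continuations of the real-time Green functions of an equilibrium state.

Birke and Fr\"ohlich \cite{BF} single out four properties of TOGF's:
continuity at distinct times, translation invariance, cyclicity and
reflection positivity. From these, the first part of their Main Theorem
constructs a Hilbert space, a Liouvillian and an anti-unitary operator. The
second part constructs the observables, the KMS state and the real-time Green
functions, under a much stronger hypothesis, (P$^*$). It requires the
arguments to belong to a $C^*$-algebra. The TOGF's must be multilinear,
bounded by the product of the norms, and continuous up to coinciding times,
where they must reproduce the product of the algebra. This excludes
unbounded fields, and any field whose TOGF's are singular at coinciding times.

We prove that {\em the analytic continuation and the KMS state exist without
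(P$^*$)}, and even without continuity. Everything is controlled by the numbers
\[
\|a\|_p=\phi\big(a,a^*,\ldots,a,a^*;\ \beta/p,\,2\beta/p,\ldots,\beta\big)^{1/p},
\qquad p=2,4,6,\ldots,
\]
where $\phi$ denotes the TOGF's. If the imaginary times are at least $\beta/p$
apart, the continued functions are bounded by $\prod_j\|a_j\|_p$, whatever the
real times are. The growth of $\|a\|_p$ decides what kind of object the field
$a$ is:
\begin{itemize}
\item Polynomial growth is {\em equivalent} to the linear growth condition of
Osterwalder and Schrader at imaginary times, and also to the same condition at
real times. It yields tempered distributions.
\item Carleman's condition yields self-adjoint fields and a von Neumann
algebra in standard form.
\item Boundedness of $\|a\|_p$ is {\em equivalent} to $a$ being a bounded
operator, whose norm is then $\sup_p\|a\|_p$. This contains the second part of
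the theorem in \cite{BF}.
\end{itemize}
One would like temperedness and a von Neumann algebra to come for free as
well. We show that they do not, even for TOGF's that are continuous up to
coinciding times. Every growth rate beyond the first, respectively the second,
threshold admits a counterexample.

The continuation from real to imaginary times for bounded observables is due
to Araki \cite{A}, following Haag, Hugenholtz and Winnink \cite{HHW}. The
converse at zero temperature is due to Osterwalder and Schrader \cite{OS} and
Glaser \cite{Gl}. At positive temperature, \cite{BF} was preceded by
\cite{Ru,HK,F1}, by Klein and Landau's theory of stochastically positive
systems \cite{KL2}, and by the reconstruction of $W^*$-KMS structures in
\cite{GJO}. Gielerak \cite{Gi} treats unbounded fields under stochastic
positivity and a factorial bound on the moments. The theory of two-point
functions is developed by Neeb and \'Olafsson \cite{NO}.

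The closest precedent for our inequality is the H\"older inequality of J\"akel
and Robl \cite{JR1}, suggested by Fr\"ohlich \cite{F1} and applied to the
thermal $P(\varphi)_2$ model in \cite{JR2}. It concerns positive elements of a
von Neumann algebra on which a KMS state is already given, and it allows a
separate exponent for each of them. Ours has one common exponent, but it is
derived from reflection positivity, and it holds even when no von Neumann
algebra exists.

Our method is to turn the {\em chessboard estimate} of Fr\"ohlich, Israel, Lieb
and Simon \cite{FILS} into a norm for fields on an arc of length $\beta/p$.
For this norm, $i$ times the generator of imaginary-time translations is
dissipative, with either sign, in the sense of Lumer and Phillips \cite{LP}.
Ehrenpreis cut-off functions \cite[Section 8.4]{Ho} and Nelson's argument for
analytic vectors \cite{N} then continue each field {\em separately} to a
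strip. This step is a Banach-space counterpart of the theorem on local
symmetric semigroups of Fr\"ohlich \cite{F2} and Klein and Landau \cite{KL1},
which corresponds to $p=2$.

\section{KMS States on Algebras of Unbounded Fields}

This section fixes the real-time framework. Its two lemmas adapt arguments of
\cite{HHW,A}.

\subsection{Smeared Fields and their Green Functions}

Let $\cS$ be a set with an involution $a\mapsto a^*$. For a word
$\ba=(a_1,\ldots,a_n)$ in $\cS$, put $\ba^*=(a_n^*,\ldots,a_1^*)$. Let
\[
\Tn=\{\tau\in\R^n\mid\tau_1<\cdots<\tau_n<\tau_1+\beta\},\qquad
\cT_n=\R^n+i\Tn .
\]
The {\em gaps} of $\tau$ are
$\tau_2-\tau_1,\ldots,\tau_n-\tau_{n-1},\tau_1+\beta-\tau_n$, and
$\delta(\tau)$ is the smallest of them. The letter $p$ always denotes a
positive even integer, and $C$ a constant that may change from line to line.
Scalar products are linear in the first argument.

Let $\cZ$ be the space of functions on $\R$ with Fourier transform in
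$C_c^\infty(\R)$. They are entire, and are Schwartz functions on every
horizontal line. Let $\fA$ be the free unital algebra generated by symbols
$a(f)$, $a\in\cS$, linear in $f\in\cZ$. An involution and automorphisms
$\alpha_z$, $z\in\mathbf C$, of $\fA$ are defined by
\[
a(f)^*=a^*(\bar f),\qquad \alpha_z(a(f))=a(f(\cdot-z)).
\]
Note that $\alpha_z(A)^*=\alpha_{\bar z}(A^*)$.

Consider holomorphic functions $F(\ba;\cdot)$ on $\cT_n$, one for each word,
that are polynomially bounded on $\R^n+iK$ for every compact $K\subset\Tn$.
They define a linear functional on $\fA$ by $\omega(\mathbf1)=1$ and
\begin{equation}\label{omega}
\omega\big(a_1(f_1)\cdots a_n(f_n)\big)=
\int_{\R^n}F(\ba;t+i\tau)\prod_jf_j(t_j+i\tau_j)\,dt .
\end{equation}
By Cauchy's theorem, this does not depend on $\tau\in\Tn$. We call $F$ a
{\em KMS family} if, for all $A,B\in\fA$ and $t\in\R$,
\begin{equation}\label{kms}
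\omega(A^*A)\ge0,\qquad\omega(\alpha_t(A))=\omega(A),\qquad
\omega(AB)=\omega(B\alpha_{i\beta}(A)).
\end{equation}
Invariance then holds for complex $t$, by analyticity.

Fix $d\in\cZ$ with $d\ge0$ and $\int d=1$, and put $d_\nu(t)=\nu d(\nu t)$.
Taking $\tau=\mathrm{Im}\,z$ in (\ref{omega}), we find, for $z\in\cT_n$,
\begin{equation}\label{recover}
\omega\Big(\prod_j\alpha_{z_j}(a_j(d_\nu))\Big)
=\int F(\ba;z+t)\prod_jd_\nu(t_j)\,dt\ \longrightarrow\ F(\ba;z)
\quad(\nu\to\infty).
\end{equation}
Thus $\omega$ determines $F$.

\subsection{Liouvillian and Modular Conjugation}

For a KMS family, let $\Psi:\fA\to\cH$ be the GNS map, so that
$\langle\Psi(A),\Psi(B)\rangle=\omega(B^*A)$ and $\cD=\Psi(\fA)$ is dense. Put
$\Omega=\Psi(\mathbf1)$ and $\lambda(A)\Psi(B)=\Psi(AB)$.

\begin{lemma}\label{gns}
There are a self-adjoint operator $L$ and an anti-unitary involution $J$,
commuting with $e^{itL}$ for real $t$, such that
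\[
e^{izL}\Psi(A)=\Psi(\alpha_z(A)),\qquad J\Psi(A)=\Psi(\alpha_{i\beta/2}(A^*)).
\]
The operators $\rho(A)=J\lambda(A)J$ commute with $\lambda(\fA)$ on $\cD$. For
each $\psi\in\cD$ there is a constant $c_\psi$ with
\begin{equation}\label{vec}
\|\lambda(B)\psi\|^2\le c_\psi\,\omega\big((B^*B)^2\big)^{1/2},\qquad B\in\fA .
\end{equation}
\end{lemma}

\textbf{Proof:} By (\ref{omega}), $z\mapsto\Psi(\alpha_z(A))$ is entire. Its
norm is constant for real $z$. Stone's theorem gives $L$, and the vectors of
$\cD$ are entire vectors for $L$. The identity
\[
\omega\big(\alpha_{-i\beta/2}(B)\,\alpha_{i\beta/2}(A^*)\big)
=\omega(B\alpha_{i\beta}(A^*))=\omega(A^*B)
\]
shows that $J$ is well defined and isometric. Direct substitution gives
$J^2=\mathbf 1$, $Je^{itL}=e^{itL}J$ and
$\rho(A)\Psi(B)=\Psi(B\alpha_{i\beta/2}(A^*))$. Hence $\rho(A)$ commutes with
left multiplications. For $\psi=\Psi(A)$,
\[
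\|\lambda(B)\psi\|^2=\omega(A^*B^*BA)=\omega\big(B^*B\cdot A\alpha_{i\beta}(A^*)\big),
\]
and the Cauchy--Schwarz inequality gives (\ref{vec}).\done

\subsection{Bounds from the Three-Lines Theorem}

Let $G$ be holomorphic on a tube with convex base, and bounded over compact
subsets of the base. By the three-lines theorem, $\sup_t|G(t+i\tau)|$ is
logarithmically convex in $\tau$. Its maximum over a polytope is therefore
attained at a vertex. We call this the {\em vertex principle}.

\begin{lemma}\label{araki}
Let $F$ be a KMS family that is bounded on each $\R^n+iK$, $K$ compact, and let
$A_j=a_j(f_j)$. For $z\in\overline{\cT_n}$,
\[
\Big|\omega\Big(\prod_j\alpha_{z_j}(A_j)\Big)\Big|\le
\max_\pi\ \sup_{t\in\R^n}\Big|\omega\Big(\prod_j\alpha_{t_j}(A_{\pi(j)})\Big)\Big|,
\]
where $\pi$ runs over the cyclic shifts of $(1,\ldots,n)$.
\end{lemma}

\textbf{Proof:} By (\ref{omega}), $\omega(\prod_j\alpha_{z_j}(A_j))$ is entire,
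and bounded when $\mathrm{Im}\,z$ is bounded. Modulo common translations,
$\overline{\Tn}$ is a simplex with vertices $(0,\ldots,0,\beta,\ldots,\beta)$.
At a vertex, the claim follows from (\ref{kms}).\done

We also use {\em Araki's theorem} \cite{A}, \cite[Section 2.5]{BF}. For a KMS
state $\omega$ of a $W^*$-dynamical system and elements $A_j$ of the algebra,
$\omega(\prod_j\alpha_{t_j}(A_j))$ extends to a function that is holomorphic on
$\cT_n$, continuous on $\overline{\cT_n}$, and bounded by $\prod_j\|A_j\|$.

\section{A Reconstruction Theorem without Norm Bounds}

\subsection{Green Distributions on the Thermal Circle}

Put $\Delta_n(\ell)=\{0<\tau_1<\cdots<\tau_n<\ell\}$. The data are objects
$\phi(\ba;\tau)$, one for each word, with $\phi(\emptyset)=1$ and the following
properties.
\begin{description}
\item[(P1) Regularity:] $\phi(\ba;\cdot)$ is a distribution on the open set $\Tn$.
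\item[(P2) Translation invariance:]
$\phi(\ba;\tau_1+s,\ldots,\tau_n+s)=\phi(\ba;\tau)$ for $s\in\R$.
\item[(P3) KMS condition:]
$\phi(\ba;\tau)=\phi(a_2,\ldots,a_n,a_1;\tau_2,\ldots,\tau_n,\tau_1+\beta)$.
\item[(P4) Reflection positivity:] For finitely many words $\ba^i$ of lengths
$n_i\ge0$, and $h_i\in C_c^\infty(\Delta_{n_i}(\beta/2))$ (numbers, if $n_i=0$),
\[
\sum_{i,j}\int\phi\big(\ba^i,(\ba^j)^*;\tau_1,\ldots,\tau_{n_i},
\beta-\sigma_{n_j},\ldots,\beta-\sigma_1\big)\,
h_i(\tau)\overline{h_j(\sigma)}\,d\tau\,d\sigma\ge0 .
\]
\end{description}
Functions with Properties (P1)--(P4) of \cite{BF} have these properties; for
(P4), use Riemann sums. We put no topology on $\cS$, and impose nothing near
coinciding times.

\subsection{The Main Theorem}

We write $|h|_{k,q}=\max_{|\gamma|\le k}\|\partial^\gamma h\|_{L^q}$. We say that
$F(\ba;\cdot)$ has a {\em tempered boundary value} $W_\ba$ if
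\[
W_\ba(h)=\lim_{\epsilon\downarrow0}\int F(\ba;t+i\epsilon\eta)h(t)\,dt,\qquad
\eta=(\beta/n,2\beta/n,\ldots,\beta),
\]
exists for all Schwartz functions $h$. In that case, (\ref{omega}) and the
Banach--Steinhaus theorem give
\begin{equation}\label{bv}
\omega\big(a_1(f_1)\cdots a_n(f_n)\big)=W_\ba(f_1\otimes\cdots\otimes f_n).
\end{equation}

\medskip
\textbf{Main Theorem}

{\em Assume (P1)--(P4).

\smallskip
(1) Each $\phi(\ba;\cdot)$ is a real-analytic function, and there is a unique
holomorphic function $F(\ba;\cdot)$ on $\cT_n$ with
$F(\ba;i\tau)=\phi(\ba;\tau)$. The numbers
\[
\|a\|_p=\phi\big(a,a^*,\ldots,a,a^*;\ \beta/p,2\beta/p,\ldots,\beta\big)^{1/p}
\]
are non-negative and non-decreasing in $p$, and $\|a^*\|_p=\|a\|_p$. For all
$t\in\R^n$,
\begin{equation}\label{holder}
|F(\ba;t+i\tau)|\le\prod_{j=1}^n\|a_j\|_p\qquad
\text{whenever }\delta(\tau)\ge\beta/p .
\end{equation}

(2) $F$ is a KMS family. The map $\phi\mapsto F$ is a bijection from the
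families with Properties (P1)--(P4) onto the KMS families. The space $\cH$ is
the Hilbert space of the form in (P4). On it, $e^{-sL}$ shifts imaginary times by
$s$, and $J$ is induced by $a\mapsto a^*$, $\tau\mapsto\beta/2-\tau$.

\smallskip
(3) The following are equivalent.
\begin{itemize}
\item[(a)] For each $a\in\cS$, $\|a\|_p$ is bounded by a polynomial in $p$.
\item[(b)] For each finite $\cS_0\subset\cS$ there is a $k$ such that, for all
$n\ge1$, $\ba\in\cS_0^n$ and $h\in C_c^\infty(\Delta_n(\beta))$,
\[
\Big|\int\phi(\ba;\tau)h(\tau)\,d\tau\Big|\le(kn)^{kn}|h|_{kn,\infty}.
\]
\item[(c)] All $F(\ba;\cdot)$ have tempered boundary values, and for each finite
$\cS_0\subset\cS$ there is a $k$ such that, for all $n\ge1$, $\ba\in\cS_0^n$ and
Schwartz functions $h$,
\[
|W_\ba(h)|\le(kn)^{kn}|h|_{kn,1}.
\]
\end{itemize}

(4) Suppose that $\sum_p(1+\|a\|_p)^{-1}=\infty$ for each $a\in\cS$. Then the
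Hermitian fields $\lambda(a(f)+a(f)^*)$ are essentially self-adjoint on $\cD$.
The vector $\Omega$ is cyclic and separating for the von Neumann algebra $\cM$
generated by their closures. The modular operator is $e^{-\beta L}$, and the
modular conjugation is $J$.

\smallskip
(5) Let $a\in\cS$. A bounded operator $\lambda(a)$ with
\begin{equation}\label{sharp}
\lambda(a(f))=\int f(t)\,e^{itL}\lambda(a)e^{-itL}\,dt\quad
\text{on $\cD$, for all }f\in\cZ,
\end{equation}
exists if and only if $\sup_p\|a\|_p<\infty$. It is then unique, and
$\|\lambda(a)\|=\sup_p\|a\|_p$. If this holds for all $a$, the $\phi(\ba;\cdot)$
are the TOGF's of the operators $\lambda(a)\in\cM$ in the KMS state
$\langle(\cdot)\Omega,\Omega\rangle$.}

\medskip
\textbf{Remarks:} Equality holds in (\ref{holder}) at the configurations that
define $\|a\|_p$. Condition (b) is the thermal form of the linear growth
condition of \cite{OS}. Part (5) and Araki's theorem characterize the TOGF's of
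bounded observables by the single condition $\sup_p\|a\|_p<\infty$. Our sign of
$L$ is that of \cite[Section 2]{BF}; in Section 3.3 of that paper, the shift is
written $e^{sL}$.

\subsection{Proof of Part (1) of the Main Theorem}

\subsubsection*{i) Chessboard norms}

For $\ell>0$, let
\[
\cV_\ell=\bigoplus_{n\ge0}\ \bigoplus_{\ba\in\cS^n}C_c^\infty(\Delta_n(\ell)).
\]
We write $[\ba,h]$ for the function $h$ in the summand $\ba$, and
$\mathbf1_\ell$ for the number $1$ in the summand $n=0$. We define an associative
product $\cV_\ell\times\cV_{\ell'}\to\cV_{\ell+\ell'}$, an anti-linear involution
and a linear operator $D$ by
\begin{align*}
[\ba,h]\,[\bb,g]&=[(\ba,\bb),\ h(\tau)\,g(\sigma_1-\ell,\sigma_2-\ell,\ldots)],\\
[\ba,h]^*&=[\ba^*,\ \overline{h(\ell-\tau_n,\ldots,\ell-\tau_1)}],\\
D[\ba,h]&=[\ba,\ -(\partial_1+\cdots+\partial_n)h],\qquad D\mathbf1_\ell=0.
\end{align*}
Then $(xy)^*=y^*x^*$, $D$ is a derivation, and $(Dx)^*=-D(x^*)$. On $\cV_\beta$,
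put $\tr[\ba,h]=\int\phi(\ba;\tau)h(\tau)\,d\tau$. Properties (P2)--(P4) give
\[
\tr(Dx)=0,\qquad\tr(xy)=\tr(yx),\qquad\tr(xx^*)\ge0,
\]
whenever the argument of $\tr$ lies in $\cV_\beta$.

Fix $p=2m$ and $\ell=\beta/p$. For $x\in\cV_\ell$, we have $(xx^*)^m=yy^*$, where
$y$ is the product of the first $m$ factors. We may therefore define
\[
\|x\|_p=\big(\tr\,(xx^*)^m\big)^{1/p}.
\]
By cyclicity, $\|x^*\|_p=\|x\|_p$. Moreover, $\|\mathbf1_\ell\|_p=1$.

\begin{lemma}\label{chesslemma}
For $x_1,\ldots,x_p\in\cV_\ell$,
\begin{equation}\label{chess}
|\tr(x_1\cdots x_p)|\le\|x_1\|_p\cdots\|x_p\|_p .
\end{equation}
The function $\|\cdot\|_p$ is a seminorm on $\cV_\ell$, and
\begin{equation}\label{diss}
\|x\|_p\le\|x+isDx\|_p\qquad\text{for all }s\in\R .
\end{equation}
\end{lemma}

\textbf{Proof:} Inequality (\ref{chess}) is the chessboard estimate of
\cite{FILS}; we recall its proof. For $\epsilon>0$, let $\kappa$ be the maximum of
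\[
q(y_1,\ldots,y_p)=\frac{|\tr(y_1\cdots y_p)|}{\prod_j(\|y_j\|_p+\epsilon)}
\]
over all choices of the $y_j$ from $\{x_1,x_1^*,\ldots,x_p,x_p^*\}$. We may
assume that $\kappa>0$. The function $q$ is cyclically invariant. By the
Cauchy--Schwarz inequality on $\cV_{\beta/2}$,
\[
q(y_1,\ldots,y_p)^2\le q(y_1,\ldots,y_m,y_m^*,\ldots,y_1^*)\,
q(y_p^*,\ldots,y_{m+1}^*,y_{m+1},\ldots,y_p).
\]
So if $(y_1,\ldots,y_p)$ is a maximizer, then so is
$(y_1,\ldots,y_m,y_m^*,\ldots,y_1^*)$. Suppose that a maximizer contains an
alternating string $y,y^*,y,\ldots$ of length $r$. Rotate it so that the string
ends at position $m$, and reflect. The result is a maximizer with an alternating
string of length $2\min(r,m)$. Starting from $r=1$, we reach a maximizer
$(y,y^*,\ldots,y,y^*)$. Hence $\kappa\le1$, and $\epsilon\to0$ gives
(\ref{chess}).

Expanding $\|x+y\|_p^p$ and applying (\ref{chess}) to each term gives the
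triangle inequality. Consequently, $s\mapsto\|x+isDx\|_p^p$ is a convex
polynomial. Since $(x+isDx)^*=x^*+isD(x^*)$, its derivative at $s=0$ is
$i\tr D\big((xx^*)^m\big)=0$. So $s=0$ is a minimum.\done

Let $X_p$ be the Banach space obtained by completing $\cV_\ell$ modulo null
vectors. The involution extends to $X_p$, and (\ref{chess}) holds on $X_p$.

\subsubsection*{ii) Continuation of a single field}

\begin{lemma}\label{strip}
For each $a\in\cS$ there is a holomorphic function
$u_a:\{0<\mathrm{Re}\,\zeta<\ell\}\to X_p$ such that
\[
[a,f]=\int f(\sigma)u_a(\sigma)\,d\sigma\quad(f\in C_c^\infty(0,\ell)),\qquad
\|u_a(\sigma+it)\|_p=\|u_a(\sigma)\|_p .
\]
\end{lemma}

\textbf{Proof:} {\em Step 1: analyticity on the real interval.} Put
$e_\xi(\sigma)=e^{-i\xi\sigma}$. Apply (\ref{diss}) to $x=[a,fe_\xi]$ with
$s=1/\xi$. Then $x+isDx=-i\xi^{-1}[a,f'e_\xi]$. Iterating, we obtain
\begin{equation}\label{decay}
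\|[a,fe_\xi]\|_p\le|\xi|^{-N}\,\|[a,f^{(N)}e_\xi]\|_p,\qquad N=0,1,2,\ldots
\end{equation}

Let $I$ be an open interval with closure in $(0,\ell)$, and let
$\chi\in C_c^\infty(0,\ell)$ equal $1$ near $\bar I$. Let $\chi_N$ be the
convolution of $\chi$ with $N$ copies of the uniform probability density on
$[-c/N,c/N]$. For a small fixed $c\in(0,1)$, all $\chi_N$ equal $1$ on $I$ and
are supported in one compact set $K\subset(0,\ell)$.

The number $\|[a,f]\|_p^p$ is the value of a $p$-point distribution on a product
of $p$ translated or reflected copies of $f$ and $\bar f$. By (P1), there is
therefore an $r$ with $\|[a,f]\|_p\le C|f|_{r,\infty}$ for all $f$ supported in
$K$. The derivative of each uniform density has total variation $N/c$, so
$|\chi_N|_{r,\infty}\le C$ and $|\chi_N^{(N)}|_{r,\infty}\le C(N/c)^N$. With
(\ref{decay}), this gives
\[
\|[a,\chi_Ne_\xi]\|_p\le C(1+|\xi|)^r\min\big\{1,\ (N/(c|\xi|))^N\big\},
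\]
with $C$ independent of $N$. For $N=k+r+2$, the function
\[
v_N(\sigma)=\frac1{2\pi}\int e^{i\xi\sigma}\,[a,\chi_Ne_\xi]\,d\xi
\]
is thus $k$ times continuously differentiable in $X_p$, and
\[
\|v_N^{(k)}\|_p\le C(2N/c)^{k+r+1}\le C^{k+1}k!\,.
\]
Fourier inversion shows that $\int fv_N=[a,\chi_Nf]=[a,f]$ for
$f\in C_c^\infty(I)$. So the $v_N$ coincide on $I$, and they define a
real-analytic function there. As $I$ is arbitrary, we obtain $u_a$ on $(0,\ell)$.
It satisfies $u_a(\sigma)^*=u_{a^*}(\ell-\sigma)$.

Call the intervals $((k-1)\ell,k\ell)$, $k=1,\ldots,p$, {\em cells}. On the open
box where $\tau_1<\cdots<\tau_n$ lie in prescribed, distinct cells, we have
\begin{equation}\label{cells}
\phi(\ba;\tau)=\tr(y_1\cdots y_p),\qquad
y_k=\begin{cases}u_{a_j}(\tau_j-(k-1)\ell)&\text{if $\tau_j$ lies in cell $k$},\\
\mathbf1_\ell&\text{if cell $k$ is empty}.\end{cases}
\end{equation}
Indeed, the two sides agree on products of test functions.

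{\em Step 2: continuation to the strip.} Write $u=u_a$. Let $\theta>0$ be a lower
bound for the radii of convergence of $u$ at the points of $I$. Then $u$ extends
holomorphically to $I+i(-\theta,\theta)$. Suppose that it extends to
$I+i(-T,T)$. For $\sigma\in I$ and $k\ge0$, the function
\[
G(\zeta)=\tr\big(u^{(k)}(\sigma+\zeta)\,u^{(k)}(\sigma-\bar\zeta)^*\big)^m
\]
is holomorphic on a rectangle containing $i(-T,T)$. For real $\zeta$,
(\ref{cells}) shows that
\[
G(\zeta)=(-1)^{km}(\partial_1^k\cdots\partial_p^k\phi)
\big(a,a^*,\ldots;\ \sigma+\zeta,\ 2\ell-\sigma+\zeta,\ 2\ell+\sigma+\zeta,\ldots\big).
\]
By (P2), $G$ is constant. Comparing $\zeta=it$ with $\zeta=0$, we find that
\[
\|u^{(k)}(\sigma+it)\|_p=\|u^{(k)}(\sigma)\|_p,\qquad|t|<T,\quad k\ge0 .
\]
Hence the radius of convergence at $\sigma+it$ is again at least $\theta$, and
$u$ extends to $I+i(-T-\theta,T+\theta)$. By induction, it extends to $I+i\R$,
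and the case $k=0$ is the asserted identity of norms.\done

\subsubsection*{iii) Continuation of the Green functions}

Let $\tau^0\in\Tn$. After a common translation, which is harmless by (P2),
$\tau^0$ lies in $\Delta_n(\beta)$ and its coordinates are irrational multiples
of $\beta$. For large $p$, they lie in distinct cells. Replace $\tau_j$ by
$-iz_j$ in (\ref{cells}). By Lemma~\ref{strip} and (\ref{chess}), this defines a
holomorphic function on the tube over a box around $\tau^0$, bounded over compact
subsets of the box. Two such functions agree where both are defined, because that
set is a tube with convex base and they agree at its imaginary points. We obtain
a holomorphic function $F(\ba;\cdot)$ on $\cT_n$, bounded on each $\R^n+iK$. The
identity theorem gives uniqueness. It also extends (P2), (P3) and (\ref{cells})
to complex arguments.

By (\ref{cells}) and (P2), $\|a\|_p=\|u_a(\ell/2)\|_p$. Thus
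$\|a\|_p=\|a^*\|_p\ge0$. By (\ref{chess}) and Lemma~\ref{strip}, inequality
(\ref{holder}) holds if the $\tau_j$ are midpoints of distinct cells. Modulo
translations, the set $\{\tau\mid\delta(\tau)\ge\ell\}$ is a simplex. At each
vertex, $n-1$ gaps equal $\ell$ and the remaining gap equals $(p-n+1)\ell$. So
each vertex is a configuration of midpoints, and the vertex principle proves
(\ref{holder}). Applying (\ref{holder}) with an exponent $p'\ge p$ to the
configuration defining $\|a\|_p$ gives $\|a\|_p\le\|a\|_{p'}$.\done

\subsection{Proof of Part (2) of the Main Theorem}

\subsubsection*{i) From imaginary to real times}

The last two conditions in (\ref{kms}) follow from (\ref{omega}) and the
continued forms of (P2) and (P3). It remains to prove positivity.

The space $X_2$, with $\langle x,y\rangle=\tr(xy^*)$, is the Hilbert space of the
form in (P4). By (\ref{chess}), the product extends to a map $X_{2m}^m\to X_2$
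with $\|x_1\cdots x_m\|_2\le\prod_j\|x_j\|_{2m}$.

Let $\tau^0\in\Delta_n(\beta/2)$. If $m$ is a sufficiently large prime, no
coordinate of $\tau^0$ is a multiple of $\beta/2m$, and the coordinates lie in
distinct cells. Form the product $y_1\cdots y_m$ of the first $m$ factors in
(\ref{cells}), with $\tau_j$ replaced by $-iz_j$. As in step iii) above, these
products patch together. They define a holomorphic $X_2$-valued function
$\Phi(\ba;z)$ on $\R^n+i\Delta_n(\beta/2)$, bounded over compact subsets of the
base, such that
\begin{equation}\label{phivec}
[\ba,h]=\int h(\tau)\Phi(\ba;i\tau)\,d\tau .
\end{equation}
(Check this for product test functions in a box, and use a partition of unity.)
Put $\Phi(\emptyset)=\mathbf1_{\beta/2}$. For $\bb$ of length $k$,
\begin{equation}\label{scalar}
\langle\Phi(\ba;z),\Phi(\bb;w)\rangle
=F(\bb^*,\ba;\ \bar w_k,\ldots,\bar w_1,z_1,\ldots,z_n).
\end{equation}
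At imaginary arguments this follows from (\ref{phivec}) and (P3), and in general
by analytic continuation.

Define a linear map $\Psi:\fA\to X_2$ by formula (\ref{omega}), with $\Phi$ in
place of $F$ and $\tau\in\Delta_n(\beta/2)$. By (\ref{scalar}),
$\langle\Psi(A),\Psi(B)\rangle=\omega(B^*A)$. Hence $\omega$ is positive. As in
(\ref{recover}),
\[
\Phi(\ba;z)=\lim_{\nu\to\infty}\Psi\Big(\prod_j\alpha_{z_j}(a_j(d_\nu))\Big).
\]
With (\ref{phivec}), this shows that $\Psi$ has dense range, so that $X_2=\cH$.
Combined with Lemma~\ref{gns}, it also shows that $Jx=x^*$ for
$x\in\cV_{\beta/2}$. Since $e^{-sL}$ is closed, it shows that
$e^{-sL}\Phi(\ba;i\tau)=\Phi(\ba;i(\tau_1+s),\ldots,i(\tau_n+s))$ as long as the
shifted times remain in $(0,\beta/2)$.

\subsubsection*{ii) From real to imaginary times}

Let $F$ be any KMS family, and put $\phi(\ba;\tau)=F(\ba;i\tau)$. Property (P1)
is clear. Properties (P2) and (P3) follow from (\ref{kms}) and (\ref{recover}).
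Take numbers $Z_k$, words $\ba^k$ and points $\tau^k\in\Delta_{n_k}(\beta/2)$,
and put
\[
A_\nu=\sum_kZ_k\prod_j\alpha_{i\tau^k_j}\big(a^k_j(d_\nu)\big).
\]
Let $\nu\to\infty$ in $\omega(A_\nu^*A_\nu)\ge0$, and use (\ref{recover}) and
(P3). This gives (P4) for point masses in place of the $h_i$, and Riemann sums
give (P4) itself. By the uniqueness in part (1), the two constructions are
inverse to each other.\done

\subsection{Proof of Part (3) of the Main Theorem}

In this subsection, constants may depend on $\beta$, $\cS_0$ and $k$, but not on
$n$, $p$ or $\xi$.

\subsubsection*{i) (a) implies (b) and (c)}

Choose $p$ in (\ref{holder}) between $\beta/\delta(\tau)$ and
$3\beta/\delta(\tau)$. By (a), there is an integer $k\ge1$ with
\begin{equation}\label{poly}
|F(\ba;t+i\tau)|\le(C/\delta(\tau))^{kn},\qquad\ba\in\cS_0^n .
\end{equation}
From a point $\tau\in\Delta_n(\beta)$, one reaches the boundary of
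$\Delta_n(\beta)$ by moving one coordinate a distance at most $\delta(\tau)$.
Taylor's formula gives $|h(\tau)|\le\delta(\tau)^{kn}|h|_{kn,\infty}$ for
$h\in C_c^\infty(\Delta_n(\beta))$. Together with (\ref{poly}), this proves (b),
with a larger $k$.

For a Schwartz function $h$, put
$G(\epsilon)=\int F(\ba;t+i\epsilon\eta)h(t)\,dt$, $0<\epsilon\le1$. Here
$\delta(\epsilon\eta)\ge\epsilon\beta/n$. Integration by parts turns each
$\epsilon$-derivative into $-i\eta\cdot\partial$ acting on $h$. Hence
\[
|G^{(j)}(\epsilon)|\le(Cn/\epsilon)^{kn}(n\beta)^j|h|_{j,1}.
\]
With $N=kn+1$, Taylor's formula at $1$ shows that $G(0+)$ exists and equals
\[
\sum_{j<N}\frac{(-1)^j}{j!}G^{(j)}(1)
+\frac{(-1)^N}{(N-1)!}\int_0^1\epsilon^{N-1}G^{(N)}(\epsilon)\,d\epsilon .
\]
Its modulus is at most $(N+1)(Cn)^{kn}(1+n\beta)^N|h|_{N,1}$. This proves (c),
with a larger $k$.

\subsubsection*{ii) (b) implies (a)}

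Take $\cS_0=\{a,a^*\}$ and $\ell=\beta/p$. Fix a Gevrey cut-off function
$\chi\in C_c^\infty(0,1)$, equal to $1$ near $1/2$, with
$|\chi^{(j)}|\le C^{j+1}j!^2$. For $N\in\{0,k+2\}$, put
\[
f_{N,\xi}(\sigma)=\chi^{(N)}(\sigma/\ell)\,e^{-i\xi\sigma/\ell}.
\]
Then $|f_{N,\xi}^{(j)}|\le C\,(Cp(1+|\xi|))^jj!^2$. Applying (b) with $n=p$ gives
\[
\|[a,f_{N,\xi}]\|_p^p\le(kp)^{kp}\,C^p\,\big(Cp(1+|\xi|)\big)^{kp}\,(kp)!^2 .
\]
Thus $\|[a,f_{N,\xi}]\|_p\le Cp^{4k}(1+|\xi|)^k$. By (\ref{decay}),
$\|[a,f_{0,\xi}]\|_p\le|\xi|^{-k-2}\|[a,f_{k+2,\xi}]\|_p$. It follows that
$\|[a,f_{0,\xi}]\|_p\le Cp^{4k}(1+|\xi|)^{-2}$ for all $\xi$. The inversion
formula
\[
u_a(\ell/2)=\frac1{2\pi\ell}\int e^{i\xi/2}\,[a,f_{0,\xi}]\,d\xi
\]
now yields $\|a\|_p\le Cp^{4k+1}$.

\subsubsection*{iii) (c) implies (a)}

Take $\cS_0=\{a,a^*\}$. Put $s=\beta/2p$ and
$g(t)=\big(4s\cosh(\pi t/2s)\big)^{-1}$. The Fourier transform of $g$ is
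$(2\cosh sE)^{-1}$. Hence $g_\nu=g*d_\nu$ belongs to $\cZ$, and
\[
b(d_\nu)=\alpha_{is}(b(g_\nu))+\alpha_{-is}(b(g_\nu)),\qquad b\in\cS_0 .
\]
Cauchy's estimates give $\|g_\nu^{(j)}\|_1\le\|g^{(j)}\|_1\le C\,j!\,(2/s)^j$.

Insert this decomposition into (\ref{recover}), with
$\ba=(a,a^*,\ldots,a,a^*)$ and $z_j=ij\beta/p$. We obtain $2^p$ terms
$\omega(\prod_j\alpha_{z_j\pm is}(a_j(g_\nu)))$, and in each of them the times
form a point of $\overline{\cT_p}$. By Lemma~\ref{araki}, (\ref{bv}) and (c),
each term is at most $(kp)^{kp}C^p(kp)!\,(Cp)^{kp}$ in modulus, uniformly in
$\nu$. Hence $\|a\|_p\le Cp^{3k}$.\done

\subsection{Proof of Parts (4) and (5) of the Main Theorem}

Taking $\tau_j=j\beta/p$ in (\ref{omega}) and using (\ref{holder}), we find that,
for $p\ge n$,
\begin{equation}\label{moments}
\big|\omega\big(a_1(f_1)\cdots a_n(f_n)\big)\big|\le
\prod_{j=1}^n\|a_j\|_p\,\|f_j(\cdot+ij\beta/p)\|_1 .
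\end{equation}

\subsubsection*{i) Self-adjointness and commutativity}

We use {\em Nussbaum's theorem} \cite{Nu}: a symmetric operator $T$ is
essentially self-adjoint if the vectors $\psi$ with
$\sum_N\|T^N\psi\|^{-1/N}=\infty$ span a dense subspace. Such vectors are called
quasi-analytic.

The elements $Y=a(f)+a(f)^*$ generate $\fA$. By (\ref{moments}),
$\omega(Y^p)\le(2K_f\|a\|_p)^p$, where
$K_f=\sup_{|s|\le\beta}\|f(\cdot+is)\|_1$. By (\ref{vec}),
\[
\|\lambda(Y)^N\psi\|^2\le c_\psi\,(2K_f\|a\|_{4N})^{2N},\qquad\psi\in\cD .
\]
Since $\|a\|_p$ is monotone, the hypothesis of (4) gives
$\sum_N(1+\|a\|_{4N})^{-1}=\infty$. So every vector of $\cD$ is quasi-analytic
for $T=\lambda(Y)$, and $T$ is essentially self-adjoint.

Let $T'=\rho(Y')$, for another element $Y'$ of this form. Since $J\cD=\cD$, $T'$
is essentially self-adjoint too. The subspace $(T'-i)\cD$ of $\cD$ is therefore
dense. It is $T$-invariant and consists of quasi-analytic vectors for $T$. By
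Nussbaum's theorem again, $(T-i)(T'-i)\cD$ is dense. On this subspace, the normal
operators $(\overline T-i)^{-1}$ and $(\overline{T'}-i)^{-1}$ commute, so they
commute on $\cH$. We conclude that $J\cM J\subset\cM'$.

\subsubsection*{ii) Identification of the modular objects}

The projection onto $\overline{\cM\Omega}$ lies in $\cM'$, so it commutes with
every $\overline{\lambda(Y)}$. By induction on the degree of a monomial,
$\cD\subset\overline{\cM\Omega}$. Thus $\Omega$ is cyclic for $\cM$. Being cyclic
for $J\cM J\subset\cM'$ as well, it is separating. Since $\alpha_t$ permutes the
elements $Y$, we have $e^{itL}\cM e^{-itL}=\cM$.

Recall that a dense, $e^{itL}$-invariant subspace of the domain of $e^{sL}$ is a
core for $e^{sL}$. Put $S=Je^{-\beta L/2}$. Then $S^*=e^{-\beta L/2}J$ has the
core $\cD=\rho(\fA)\Omega$. By Lemma~\ref{gns},
$S^*\rho(A)\Omega=\rho(A^*)\Omega$. An operator $R\in\cM$ commutes with every
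$\overline{\rho(Y)}$. Hence
\[
\langle R\Omega,\rho(A^*)\Omega\rangle=\langle\rho(A)\Omega,R^*\Omega\rangle,
\qquad A\in\fA .
\]
It follows that $R\Omega$ lies in the domain of $S^{**}=S$, and that
$SR\Omega=R^*\Omega$. The subspace $\cM\Omega$ is dense and $e^{itL}$-invariant,
so it is a core for $S$. Thus $S$ is the Tomita operator of $(\cM,\Omega)$, which
proves (4). By Tomita--Takesaki theory \cite{BR}, $J\cM J=\cM'$, and $\Omega$
defines a $\beta$-KMS state for the dynamics $e^{itL}(\cdot)e^{-itL}$ on $\cM$.

\subsubsection*{iii) Bounded fields}

Suppose that $\kappa=\sup_p\|a\|_p<\infty$, and let $B=a(f)$. Letting
$p\to\infty$ in (\ref{moments}) gives
$\omega((B^*B)^N)\le(\kappa\|f\|_1)^{2N}$. As in \cite[Lemma 1]{BF}, we iterate
the Cauchy--Schwarz inequality. For a unit vector $\psi\in\cD$ and $N$ a power of
$2$, this and (\ref{vec}) give
\[
\|\lambda(B)\psi\|^2\le\|\lambda(B^*B)^N\psi\|^{1/N}
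\le c_\psi^{1/2N}(\kappa\|f\|_1)^2 .
\]
Hence $\|\lambda(a(f))\|\le\kappa\|f\|_1$.

Let $\lambda(a)$ be a $\sigma$-weak cluster point of the operators
$\lambda(a(d_\nu))$. Then $\|\lambda(a)\|\le\kappa$. By covariance and the bound
just proved,
\[
\int f(t)\,e^{itL}\lambda(a(d_\nu))e^{-itL}\,dt=\lambda(a(f*d_\nu))
\longrightarrow\lambda(a(f))
\]
in norm. Since averaging with $f$ is $\sigma$-weakly continuous, (\ref{sharp})
follows.

Conversely, suppose that a bounded operator $\lambda(a)$ satisfies
(\ref{sharp}). It is the strong limit of the $\lambda(a(d_\nu))$, so it is unique.
The operators $\lambda(a(d_\nu))$, their adjoints $\lambda(a^*(d_\nu))$ and their
time translates have norm at most $\|\lambda(a)\|$. Lemma~\ref{araki} and
(\ref{recover}) then give $\|a\|_p\le\|\lambda(a)\|$ for all $p$.

If all fields are bounded, part (4) applies and $\lambda(a)\in\cM$. Araki's
theorem continues the functions
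$\langle\prod_je^{it_jL}\lambda(a_j)e^{-it_jL}\Omega,\Omega\rangle$ to $\cT_n$.
By (\ref{sharp}), these continuations define the same functional $\omega$ as $F$
does. By (\ref{recover}), they equal $F$.\done

\textbf{Remark:} Under (P$^*$) we have $\|a\|_p\le\|a\|$, so part (5) applies. By
continuity, the given TOGF's agree with those of the $\lambda(a)$ at coinciding
times too. The squared norm of $(\lambda(a)\lambda(b)-\lambda(ab))\Omega$ is a
combination of equal-time TOGF's, and it vanishes by (P$^*$). Since $\Omega$ is
separating, $\lambda$ is multiplicative. Linearity follows in the same way, and
$\lambda(a^*)=\lambda(a)^*$ by uniqueness. This recovers part (2) of the Main
Theorem of \cite{BF}.

\section{Optimality of the Growth Conditions; Horizons}

The following result shows that no weaker bound on the growth of $\|a\|_p$ can
replace the bounds in parts (3) and (4).

\begin{thm}\label{optimal}
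Let $1\le M_2\le M_4\le\cdots$. In each of the following cases, there are a
finite set $\cS$ and TOGF's with Properties (P1)--(P4), bounded and continuous on
$\overline{\Tn}$, such that $\|a\|_p\le M_p$ for all $a$ and $p$, and such that
the stated conclusion holds.

(1) If $M_p$ is not polynomially bounded: some three-point function has no
tempered boundary value.

(2) If $\sum_pM_p^{-1}<\infty$: there is no von Neumann algebra on $\cH$, with
cyclic and separating vector $\Omega$ and modular operator $e^{-\beta L}$, such
that every Hermitian field has a self-adjoint extension affiliated with it.
\end{thm}

\subsection{Bounded TOGF's without Real-Time Distributions}

We prove part (1) by mixing finite systems. In each of them, a large matrix
element is hidden at imaginary times by cancellations.

For $k\ge1$, choose an even $p_k\ge\max(k,4)$ with $M_{p_k}\ge p_k^k$. Suppressing
the index $k$, put
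\[
N=p_k^k,\qquad E=\lceil\beta^{-1}p_k\log N\rceil,\qquad r=\lceil k\log_2N\rceil .
\]
Then $E+r\le Cp_k^3$. The $k$th system has an orthonormal basis
$o,\psi_0,\ldots,\psi_r$ and the Hamiltonian $Ho=0$, $H\psi_j=(E+j)\psi_j$. Its
partition function satisfies $1\le Z\le C$. With
$v_j=\big(2^{-r}\binom rj\big)^{1/2}$, define unit vectors
\[
v=\sum_jv_j\psi_j,\qquad w=\sum_j(-1)^jv_j\psi_j .
\]
For $s\ge0$,
\begin{equation}\label{cancel}
0\le\langle e^{-sH}w,v\rangle=e^{-sE}\,2^{-r}(1-e^{-s})^r\le2^{-r}.
\end{equation}
Let $\cS=\{b,c\}$, represented by the Hermitian matrices
\[
b=|v\rangle\langle o|+|o\rangle\langle v|,\qquad c=N\,|w\rangle\langle w| .
\]
The Gibbs state $\omega_k$ has the TOGF's
\[
\phi_k(\ba;\tau)=Z^{-1}\,\mathrm{Tr}\big(a_1e^{-s_1H}\cdots a_ne^{-s_nH}\big),
\]
where the $s_j$ are the gaps of $\tau$.

We claim that $|\phi_k|\le1$ on $\overline{\Tn}$ for $n\le k$. For words in $b$
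alone, this follows from $\|b\|=1$ and Araki's theorem. For words in $c$ alone,
$|\phi_k|\le N^ne^{-\beta E}\le1$. Every other word contains, cyclically, a factor
$be^{-sH}c$. This has rank one and, by (\ref{cancel}), norm at most $N2^{-r}$. So
$|\phi_k|\le N^n2^{-r}\le1$.

Therefore $\phi=\sum_k2^{-k}\phi_k$ converges uniformly on each
$\overline{\Tn}$, and it has Properties (P1)--(P4). In the $k$th system,
$\|b\|_p\le1$ and $\|c\|_p^p\le N^pe^{-\beta E}$. The latter is at most $1$ for
$p\le p_k$, and at most $M_p^p$ for $p\ge p_k$. So $\|b\|_p,\|c\|_p\le M_p$ in
each system, and hence also for $\phi$. By (\ref{holder}), the series of
continued functions converges uniformly on each $\R^n+iK$. Thus
$\omega=\sum_k2^{-k}\omega_k$ on $\fA$.

Choose $f\in\cZ$ with $\int f=1$ and Fourier transform supported in $(-1,1)$. Put
$f_\kappa(t)=e^{-i\kappa t}f(t)$. All energies are integers. So, in every system,
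$c(f)$ is the diagonal part of $c$, which is a positive matrix. Given $k$, choose
$j$ with $v_j^2\ge(r+1)^{-1}$, and put $\kappa=E+j$. In the $k$th system,
$b(f_\kappa)o=v_j\psi_j$. We discard all other contributions, which are
non-negative, and obtain
\[
\omega\big(b(f_\kappa)^*\,c(f)\,b(f_\kappa)\big)\ge2^{-k}Z^{-1}Nv_j^4
\ge C^{-1}p_k^{k/2-6}.
\]
Every Schwartz seminorm of $f_\kappa$ is bounded by a fixed power of $p_k$,
because $\kappa\le Cp_k^3$. Letting $k\to\infty$, we see from (\ref{bv}) that
$F(b,c,b;\cdot)$ has no tempered boundary value.\done

\subsection{TOGF's without a von Neumann Algebra}

For part (2), we use a positive functional on polynomials that is not given by a
measure. Such functionals are classical \cite[Chapter 13]{Sch}. What we need in
addition is control of their growth.

The Motzkin form
\[
P=\xi_1^4\xi_2^2+\xi_1^2\xi_2^4+\xi_3^6-3\xi_1^2\xi_2^2\xi_3^2
\]
is non-negative on $\R^3$. It lies outside the cone of sums of squares of real
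cubic forms, and this cone is closed \cite{Sch}. Hence there is a real linear
functional $\Lambda_0$ on sextic forms that is non-negative on squares and has
$\Lambda_0(P)=-1$. Extend it complex-linearly to $\mathbf C[\xi_1,\xi_2,\xi_3]$,
letting it vanish on forms of all other degrees. For a polynomial $Q$, let $Q_-$
and $Q_+$ be the Euclidean norms of its coefficients in degrees $0$ to $2$ and
$4$ to $6$, respectively. Then
\begin{equation}\label{cross}
\Lambda_0(|Q|^2)\ge-C_0\,Q_-Q_+ .
\end{equation}

Convolve a function in $C_c^\infty(\R)$, equal to $1$ on a long interval around
$0$, with two copies of each of the uniform probability densities on
$[-1/M_p,1/M_p]$, $p=2,4,\ldots$. Since $\sum M_p^{-1}<\infty$, the result is a
function $\chi\in C_c^\infty(\R)$, equal to $1$ near $0$. It satisfies
$|\chi^{(j)}|\le CM_p^p$ for $j\le p+4$: put up to $p$ derivatives on the first
$p$ densities, and the rest on the smooth factor. Define
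\[
\chi_\gamma(x)=x^\gamma\chi(x_1)\chi(x_2)\chi(x_3),\qquad
d\mu=\sum_{|\gamma|\le6}|\hat\chi_\gamma(\xi)|\,d\xi .
\]
Leibniz' rule gives
$(1+|\xi|^2)^2\xi_i^p|\hat\chi_\gamma(\xi)|\le(CM_p)^p$. Hence
$\mu(\xi_i^p)\le(CM_p)^p$. Since $\chi_\gamma=x^\gamma$ near $0$, the integral
$\int Q\hat\chi_\gamma\,d\xi$ is a fixed non-zero multiple of the coefficient of
$\xi^\gamma$ in $Q$. Therefore
\[
Q_-^2+Q_+^2\le C_1\,\mu(|Q|^2).
\]
For $0<\epsilon\le1$, put $\mu_\epsilon(Q)=\mu(Q(\epsilon\,\cdot))$. Then
$\epsilon^4Q_-^2\le C_1\mu_\epsilon(|Q|^2)$. By (\ref{cross}) and
$Q_-Q_+\le\epsilon^{-1}Q_-^2+\epsilon Q_+^2$, the functional
\[
\Lambda=\Lambda_0+C_0C_1\big(\epsilon^{-5}\mu_\epsilon+\epsilon\mu\big)
\]
satisfies $\Lambda(|Q|^2)\ge0$ for all $Q$. On the other hand,
$\Lambda(P)=-1+2C_0C_1\epsilon\,\mu(P)$ is negative for small $\epsilon$. Fix such
an $\epsilon$. After normalizing $\Lambda$ and rescaling the variables, we have
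$\Lambda(1)=1$, $\Lambda(\xi_i^p)\le M_p^p$ and $\Lambda(P)<0$.

Let $\cS=\{\xi_1,\xi_2,\xi_3\}$, with the trivial involution, and put
$\phi(\ba;\tau)=\Lambda(a_1\cdots a_n)$. These constant functions have Properties
(P1)--(P4), with $\|\xi_i\|_p\le M_p$ and $L=0$. The Hermitian fields
$T_i=\lambda(\xi_i(d))$ commute on $\cD$, and
$\langle Q(T)\Omega,\Omega\rangle=\Lambda(Q)$.

Suppose that an algebra $\cM$ as described in part (2) of Theorem~\ref{optimal}
exists, with affiliated self-adjoint extensions $\tilde T_i$. Since $L=0$,
$\Omega$ is a trace vector, and $\cM$ is finite. The closed, densely defined
operators affiliated with a finite von Neumann algebra form a $*$-algebra under
the closures of sum and product \cite{Se}. In this algebra,
$[\tilde T_i,\tilde T_j]$ annihilates $\Omega$. Hence it annihilates the dense
subspace $\cM'\Omega$, and is zero. So the resolvents of the $\tilde T_i$ commute.
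Then $\Lambda(P)$ is the integral of $P$ against a joint spectral measure, which
contradicts $\Lambda(P)<0$.\done

\subsection{Fields outside a Horizon}

Consider a Riemannian manifold with an isometric circle action. Suppose that the
complement of the fixed points is $S^1\times\Sigma$, and that the reflection of the
angle is an isometry. Examples are Euclidean space, the sphere and the Euclidean
Schwarzschild manifold; see \cite[Section 4]{BF}. Let Schwinger distributions of a
Hermitian scalar field be given at non-coinciding points. Assume that they are
symmetric, invariant under the circle action, and reflection positive.

Take $\cS=C_c^\infty(\Sigma)$, with complex conjugation, and $\beta=2\pi$.
Smearing over $\Sigma$ gives distributions in the angles with Properties
(P1)--(P4). Without any further hypothesis, parts (1) and (2) of the Main Theorem
yield the analytically continued $n$-point functions and a KMS state for the
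corresponding Lorentzian flow. In the three examples, this is a theory in the
Rindler wedge, in the static patch of de Sitter space, and in the exterior of the
black hole. It is tempered in the flow parameter whenever the $p$th roots of the
Schwinger functions on regular $p$-gons around the fixed-point set grow at most
polynomially.

\end{document}
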